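\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{const}[thm]{Construction}
\newtheorem*{rem}{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\Graphs}{\mathsf{Graphs}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fo}{\mathfrak{o}}
\DeclareMathOperator{\Map}{Map}
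\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SAut}{SAut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\Cyc}{Cyc}

\title[The stabilization of automorphisms of rational $E_n$-operads]{Acyclic Graph Models and the Stabilization of the Homotopy Automorphisms of Rational $E_n$-operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the stabilization map from the homotopy automorphisms of the rationalized little $n$-discs operad to those of the rationalized little $(n+1)$-discs operad. Krannich and Kupers proved that two stabilization steps give a null map on orientation preserving automorphisms, and that one step can be essential as a map of monoids. We prove that one step is null-homotopic as a map of spaces, for every $n\geq 3$. The proof uses a dg Lie algebra of directed graphs that acts on a model of the inclusion $E_n\to E_{n+1}$. This action reduces the problem to the vanishing of the rational Euler class of flat vector bundles with integral monodromy.
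\end{abstract}

\maketitle

\section*{Introduction}

Let $E_n^{\QQ}$ be the rationalization of the operad of little $n$-discs. Fresse and Willwacher~\cite{FW} computed its monoid of homotopy automorphisms:
\[
\Aut(E_n^{\QQ})\sim\QQ^\times\ltimes Z_\bullet(\GC_n^2).
\]
Here $\GC_n^2$ is the Kontsevich graph complex and $Z_\bullet(-)$ denotes the exponential simplicial group. The projection $\chi$ to $\QQ^\times$ records the action on $H_{n-1}(E_n(2))$. We write $\SAut(E_n^{\QQ})$ for its kernel, so that $\pi_k\SAut(E_n^{\QQ})=H^{-k}(\GC_n^2)$.

This computation treats one dimension at a time. Different dimensions are related by a stabilization map
\[
s:\SAut(E_n^{\QQ})\longrightarrow\SAut(E_{n+1}^{\QQ}),
\]
which is the operadic counterpart of the inclusion $SO(n)\subset SO(n+1)$. Krannich and Kupers~\cite{KK2} proved that $s\circ s$ is null-homotopic, and this is a main ingredient in their work on the Pontryagin classes of topological bundles. They also observed that $s$ is not null as a map of $E_1$-spaces when $n$ is even. As far as we know, the effect of a single stabilization on homotopy groups has remained undetermined. Two added directions carry the large group $\Aut(E_2^{\QQ})$, which makes weight arguments available (compare~\cite{BH}). One added direction only carries a reflection.

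The goal of this paper is to settle this question.

\begin{introthm}\label{thm:main}
For $n\geq 3$, the stabilization map $s:\SAut(E_n^{\QQ})\to\SAut(E_{n+1}^{\QQ})$ is null-homotopic as a map of spaces. In particular, it vanishes on all homotopy groups.
\end{introthm}

Thus an oriented bundle of rational $E_n$-operads over a suspension becomes trivial after one stabilization. If $F_n$ denotes the homotopy fiber of $Bs$, then we obtain short exact sequences
\[
0\to H^{-k}(\GC_{n+1}^2)\to\pi_k(F_n)\to H^{1-k}(\GC_n^2)\to 0,\qquad k\geq 2.
\]
By the observation of Krannich and Kupers, the null-homotopy of Theorem~\ref{thm:main} cannot be delooped when $n$ is even. We do not decide whether it can be delooped when $n$ is odd.

The method of~\cite{FW} is to let a dg Lie algebra of graphs act on a cofibrant model of the operad, and to read off the homotopy automorphisms from an orbit map. We apply this method to a morphism of operads. We build a model of $E_{n+1}$ from graphs with partially directed edges, and a model of $E_n$ from those graphs that have no directed cycle. A Lie algebra of acyclic graphs acts on both models. The partial orientations of a graph $\gamma$ are the faces of a cube, and the faces that contain a directed cycle receive a map from the sphere of $H_1(\gamma;\RR)$. It follows that the stabilization factors through the Euler class of the vector spaces $H_1(\gamma;\RR)$. This class vanishes rationally by an argument of Sullivan~\cite{Su}, because these vector spaces contain a natural lattice.

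Several ingredients come from earlier work. Willwacher~\cite{W2} discovered that acyclic graphs in dimension $n+1$ compute the graph cohomology and the homology of little discs in dimension $n$. Our spanning tree map is a version of the maps of \v{Z}ivkovi\'c~\cite{Z} and of Andersson, Willwacher and \v{Z}ivkovi\'c~\cite{AWZ}. The Lie structures are compared in~\cite{MWW}. Merkulov~\cite{Me} studies exact sequences that relate directed graph complexes to their subcomplexes, a subject close to our Proposition~\ref{prop:euler}. The Euler class also occurs in graph cohomology through the Pfaffian forms of Brown, Hu and Panzer~\cite{BHP}. Our recognition of the inclusion $E_n\to E_{n+1}$ rests on the work of Turchin and Willwacher~\cite{TW} and of Fresse, Turchin and Willwacher~\cite{FTW}. Our contribution is to relate the stabilization map to this Euler class and to deduce its vanishing.

We fix our conventions in a preliminary section, and we state the results that we take from the literature in Section~\ref{sec:recollections}. We define the directed and acyclic graph cooperads in Section~\ref{sec:directed}. We prove in Section~\ref{sec:trees} that the acyclic one is a model of $E_n$, and that it carries the required automorphisms. The Euler class argument is given in Section~\ref{sec:euler}. In Section~\ref{sec:recognition}, we compare our morphism of graph cooperads with the inclusion of little discs operads. We complete the proof of Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

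\setcounter{section}{-1}
\section{Notation and conventions}

We fix an integer $n\geq 3$. The ground field is $\QQ$ unless we say otherwise. Differentials have degree $+1$, and chain complexes are placed in non-positive degrees.

Our operads have a single nullary operation. Their models are dg Hopf $\Lambda$-cooperads, which we call Hopf cooperads for short. The $k$-simplices of $\Map(\sA,\sA')$ are the $\Omega^*(\Delta^k)$-linear morphisms
\[
\sA\otimes\Omega^*(\Delta^k)\to\sA'\otimes\Omega^*(\Delta^k).
\]
This is the derived mapping space when $\sA$ is cofibrant and $\sA'$ is fibrant~\cite[\S\S 1, 7]{FW}. For $d\geq 3$, the spaces $E_d(r)$ are simply connected and of finite type. The rational homotopy theory of operads~\cite{Fr} therefore identifies the derived mapping spaces between the operads $E_d^{\QQ}$ with those between their models, and reverses the order of composition.

By formality, the cohomology $\se_d^c=H^*(E_d)$ is a model of $E_d$. We set $\sB=W^c(\se_n^c)$, where $W^c$ is the fibrant resolution of~\cite{FTW} (see also~\cite[\S 4.3]{FW}). We have $\sB(1)=\QQ$.

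Our graph cooperads are $\ZZ$-graded. Each of them is augmented, cohomologically connected, and free as a graded algebra on the internally connected graphs. The cofibrancy criterion of~\cite[\S 7.3]{FW} applies to the filtration by the number of edges. Hence the non-negative truncation $\tau_\sharp\sA$ of such a cooperad $\sA$ is cofibrant and quasi-isomorphic to $\sA$, and $\Map(\sA,\sB)=\Map(\tau_\sharp\sA,\sB)$ is a derived mapping space~\cite[Appendix A]{FW}. We omit $\tau_\sharp$ from the notation.

\section{Recollections on graph complexes and on the stabilization map}\label{sec:recollections}

\subsection{The graph cooperad and the graph complex}\label{sec:graphs}
Graphs are finite and may have multiple edges. An \emph{admissible graph} of arity $r$ has $r$ numbered external vertices, internal vertices of valence at least $2$, no self-loop, and an external vertex in each component. We write $\bar\Gamma$ for the connected graph obtained from $\Gamma$ by merging all external vertices into one vertex, the \emph{root}. A \emph{closed graph} $\gamma$ is a connected graph of loop order at least $2$, without self-loop or cut vertex, whose vertices have valence at least $2$. We then set $\bar\gamma=\gamma$.

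Let $\Gamma$ be any connected graph, possibly with self-loops, with edge set $E$. Its \emph{weight} is the rank $w$ of $H_1(\Gamma)$. We consider the graded lines
\[
\ell(\Gamma)=\Lambda^wH_1(\Gamma;\QQ)\text{ in degree }-w,\qquad
\ori_d(\Gamma)=\bigl(\Lambda^{|E|}\QQ^E\text{ in degree }-|E|\bigr)\otimes\ell(\Gamma)^{\otimes(-d)}.
\]
Note that $\ori_n=\ori_{n+1}\otimes\ell$. For a connected subgraph $\gamma\subset\Gamma$, the exact sequence
\[
0\to H_1(\gamma)\to H_1(\Gamma)\to H_1(\Gamma/\gamma)\to 0
\]
gives isomorphisms $\ell(\Gamma)\simeq\ell(\gamma)\otimes\ell(\Gamma/\gamma)$ and $\ori_d(\Gamma)\simeq\ori_d(\gamma)\otimes\ori_d(\Gamma/\gamma)$. They govern the signs below.

The Kontsevich cooperad and the graph complex are
\[
\Graphs_d^2(r)=\bigoplus_{\Gamma\text{ admissible}}\ori_d(\bar\Gamma)_{\Aut\Gamma},\qquad
\fg_d=\Bigl(\bigoplus_{\gamma\text{ closed}}\ori_d(\gamma)_{\Aut\gamma}\Bigr)^*.
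\]
Thus $\fg_d$ is the part of loop order at least $2$ of $\GC_d^2$. The differential contracts an edge with an internal endpoint. The product glues graphs along the external vertices. The composition coproducts send $\Gamma$ to a sum of terms $\Gamma/\Gamma'\otimes\Gamma'$, where $\bar\Gamma'$ is a connected subgraph of $\bar\Gamma$ that contains the root. An element $\alpha\in\fg_d$ acts on $\Gamma$ by a signed sum of terms of three types (see~\cite{W1} and~\cite[\S 5.2]{FW}):
\begin{enumerate}
\item[(i)] $\alpha(\gamma)\,\Gamma/\gamma$, where $\gamma\subset\Gamma$ has no external vertex;
\item[(ii)] $\alpha(\gamma)\,\Gamma/\gamma$, where $\gamma\subset\Gamma$ has exactly one external vertex;
\item[(iii)] $\alpha(\Gamma/\Gamma')\,\Gamma'$, where $\Gamma'\subset\Gamma$ contains all external vertices.
\end{enumerate}
In all these formulas, we omit the terms in which a graph fails to be admissible or closed. This is an action by biderivations.

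The weight of $\bar\Gamma$ defines a grading of the Hopf cooperad $\Graphs_d^2$. There is a weight preserving quasi-isomorphism $\Graphs_d^2\to\se_d^c$, which sends an edge between external vertices to a generator of weight $1$. We write $\lambda^L$ for the automorphism that acts by $\lambda^w$ in weight $w$, on any weight graded object.

For a complex of graphs $\fg$, the simplicial vector space $Z_\bullet(\fg)$ consists of the cocycles of degree zero in $\fg\hat\otimes\Omega^*(\Delta^\bullet)$, where we complete by the number of edges. We have $\pi_kZ_\bullet(\fg)=H^{-k}(\fg)$. If $\fg$ acts on $\sA$ by biderivations that remove edges, then $\xi\mapsto\exp\xi$ defines a map $Z_\bullet(\fg)\to\Map(\sA,\sA)$ \cite[\S 4.4]{FW}.

\begin{thm}[{\cite[\S\S 6--7]{FW}}]\label{thm:FW}
Let $\phi:\Graphs_d^2\to W^c(\se_d^c)$ be the canonical quasi-isomorphism. The orbit map of $\phi$ is a weak equivalence from $\QQ^\times\ltimes Z_\bullet(\GC_d^2)$ to the components of $\Map(\Graphs_d^2,W^c(\se_d^c))$ formed by weak equivalences. It identifies this group with $\Aut(E_d^{\QQ})$ as a simplicial monoid.
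\end{thm}

\begin{lemm}\label{lemm:degrees}
Let $d\geq 3$. For $0\leq k<2d-3$, the space $H^{-k}(\GC_d^2)$ is one-dimensional, of loop order $1$, if $k\leq d-1$ and $k\equiv-d-1\pmod 4$. It vanishes for the other values of $k$ in this range. For $k\geq d$, we have $H^{-k}(\GC_d^2)=H^{-k}(\fg_d)$.
\end{lemm}

\begin{proof}
By~\cite[Proposition 3.4]{W1}, the cohomology in loop order $1$ has a basis given by the polygons with $j\equiv 2d+1\pmod 4$ edges, which lie in degree $j-d$. In loop order $w\geq 2$, it is computed by graphs whose vertices have valence at least $3$. Such a graph has at most $3w-3$ edges, hence degree at most $3w-3-dw\leq 3-2d$.
\end{proof}

\subsection{The stabilization map}
Let $\iota:E_n^{\QQ}\to E_{n+1}^{\QQ}$ be the standard inclusion. The stabilization map of~\cite{KK2} is an $E_1$-map $s:\Aut(E_n^{\QQ})\to\Aut(E_{n+1}^{\QQ})$, obtained by forming the tensor product with the operad $E_1$. We use two of its properties:
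\begin{enumerate}
\item[(S1)] the maps $\psi\mapsto s(\psi)\circ\iota$ and $\psi\mapsto\iota\circ\psi$, with values in $\Map(E_n^{\QQ},E_{n+1}^{\QQ})$, are homotopic;
\item[(S2)] we have $\chi\circ s=\chi$.
\end{enumerate}
The first expresses the naturality of the map from an operad to its tensor product with $E_1$. We also need the following results on $\iota$.

\begin{thm}\label{thm:cerf}
\begin{enumerate}
\item[(a)] Composition with $\iota$ is a weak equivalence from the identity component of $\Aut(E_{n+1}^{\QQ})$ to the component of $\iota$ in $\Map(E_n^{\QQ},E_{n+1}^{\QQ})$.
\item[(b)] The morphism $\iota$ is not formal.
\end{enumerate}
\end{thm}

Assertion (a) is the algebraic Cerf lemma of~\cite{FTW}; it is recorded in this form in~\cite[\S 8]{KK1}. Assertion (b) is proved in~\cite{TW}.

\section{The directed and the acyclic graph cooperads}\label{sec:directed}

In this section, we define a morphism of Hopf cooperads $p:\sD\to\sO$ together with a dg Lie algebra that acts on its source and on its target.

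\subsection{The complex of partial orientations}
Let $e$ be an edge with orientations $o$ and $\bar o$. We write $I_e$ for the cellular chain complex of an interval with endpoints $o$ and $\bar o$. It has the generators $o,\bar o$ in degree $0$ and a generator $[o]=-[\bar o]$ in degree $-1$, with $d[o]=o-\bar o$. In particular, $I_e^{-1}$ is the line of $1$-chains supported on $e$. We call the edge \emph{directed} when it is labelled by $o$ or $\bar o$, and \emph{dotted} when it is labelled by $[o]$. Let $\epsilon:I_e\to\QQ$ be the augmentation.

For a connected graph $\Gamma$, we set $I(\Gamma)=\bigotimes_eI_e$. A basis element is \emph{cyclic} if its directed edges contain a directed cycle. A directed self-loop counts as a directed cycle. The cyclic elements span a subcomplex, and we denote the quotient by $K(\Gamma)$.

For a connected subgraph $\gamma\subset\Gamma$, we have the isomorphism $\Delta_\gamma:I(\Gamma)\to I(\gamma)\otimes I(\Gamma/\gamma)$. For an edge $e$ which is not a self-loop, we have the map $\epsilon_e:I(\Gamma)\to I(\Gamma/e)$ that applies $\epsilon$ to the factor $I_e$.

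\begin{lemm}\label{lemm:K}
The maps $\Delta_\gamma$ and $\epsilon_e$ descend to the complexes $K(-)$, and the map $\epsilon_e:K(\Gamma)\to K(\Gamma/e)$ is a quasi-isomorphism. For a one-point union, we have $K(\Gamma_1\vee\Gamma_2)=K(\Gamma_1)\otimes K(\Gamma_2)$.
\end{lemm}

\begin{proof}
A directed cycle of $\Gamma$ either lies in $\gamma$ or projects to a non-trivial closed directed walk of $\Gamma/\gamma$. This proves that our maps descend. A one-point union contains a directed cycle if and only if one of the two graphs does, which proves the last assertion.

To study $\epsilon_e$, we filter by the number of dotted edges other than $e$. The associated graded splits according to the labels of the edges other than $e$. If these labels contain a directed cycle of $\Gamma-e$, then both summands vanish. Suppose that they do not. If no directed path joins the ends of $e$, then our map is $\epsilon:I_e\to\QQ$. Otherwise there is such a path in exactly one direction. The source is then the acyclic complex spanned by the dotted edge and one orientation, and the target is zero.
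\end{proof}

\subsection{The cooperads and the Lie algebras}

\begin{const}\label{const:DO}
We set
\[
\sD(r)=\bigoplus_\Gamma\bigl(\ori_{n+1}(\bar\Gamma)\otimes I(\bar\Gamma)\bigr)_{\Aut\Gamma},\qquad
\fd=\Bigl(\bigoplus_\gamma\bigl(\ori_{n+1}(\gamma)\otimes I(\gamma)\bigr)_{\Aut\gamma}\Bigr)^*,
\]
where $\Gamma$ runs over the admissible graphs of arity $r$ and $\gamma$ over the closed graphs. We use the formulas of Section~\ref{sec:graphs}, and we let every edge keep its label. In the differential, we apply $\epsilon$ to the label of the contracted edge, and we add the differential of $I(-)$.

Then $\sD$ is a Hopf cooperad, and $\fd$ is a dg Lie algebra that acts on $\sD$ by biderivations. Indeed, the structures of Section~\ref{sec:graphs} are obtained by twisting the operad of graphs without internal vertices, and twisting applies to any dg operad equipped with a map from the shifted Lie operad~\cite{W1,DW}. We apply it to the operad of graphs whose edges are labelled by the duals of the complexes $I_e$, with the bracket given by the edge labelled $\epsilon$. The proofs that the conditions on graphs are preserved, and that graphs without cut vertex act by biderivations, remain valid. They only involve the underlying graphs, and cancellations between terms in which corresponding edges carry the same label.

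We define $\sO$ and $\fo$ by replacing $I(-)$ with $K(-)$. By Lemma~\ref{lemm:K}, the quotient map $p:\sD\to\sO$ is a morphism of Hopf cooperads, and $\fo$ is a dg Lie subalgebra of $\fd$. Each term of type (i), (ii) or (iii) in the action is given by a map $\Delta_\gamma$ for a connected subgraph of $\bar\Gamma$. Hence $\fo$ also acts on $\sO$, and $p$ is $\fo$-equivariant.
\end{const}

We will repeatedly use the following observation.

\begin{lemm}\label{lemm:coeff}
A quasi-isomorphism between coefficient complexes that is natural for isomorphisms and edge contractions induces a quasi-isomorphism between the associated complexes of graphs.
\end{lemm}

\begin{proof}
The filtration by the number of edges is increasing, exhaustive and bounded below. Its associated graded only retains the differential of the coefficients, and the coinvariants of finite groups are exact.
\end{proof}

For example, labelling every edge by $(o+\bar o)/2$ gives a weak equivalence of Hopf cooperads $\sigma:\Graphs_{n+1}^2\to\sD$. Thus $\sD$ is a model of $E_{n+1}$.

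\section{The spanning tree map}\label{sec:trees}

We now compare $\sO$ with $\Graphs_n^2$. Let $\Gamma$ be a connected graph of weight $w$ with edge set $E$, and let $v$ be a vertex. For $S\subset E$, the coordinates of $1$-cycles along the edges of $S$ give a map
\[
\pr_S:\Lambda^{|S|}H_1(\Gamma)\to\bigotimes_{e\in S}I_e^{-1}.
\]
For a spanning tree $T$, let $T_v$ be the labelling that directs the edges of $T$ towards $v$. We define
\[
\Phi_v:\ell(\Gamma)\to K(\Gamma),\qquad\Phi_v(\zeta)=\sum_TT_v\otimes\pr_{E\setminus T}(\zeta).
\]
Let $\bar K(\Gamma)$ be the quotient of $K(\Gamma)$ by the elements of degree less than $-w$ and by their differentials.

\begin{lemm}\label{lemm:Phi}
\begin{enumerate}
\item[(a)] The map $\Phi_v$ is a chain map. It commutes with edge contractions and with one-point unions at $v$.
\item[(b)] The map $\Phi_v$ is a quasi-isomorphism. The induced map $\bar\Phi:\ell(\Gamma)\to\bar K(\Gamma)$ is a quasi-isomorphism that does not depend on $v$.
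\item[(c)] If $\gamma\subset\Gamma$ is a connected subgraph that contains $v$, then $\Delta_\gamma\Phi_v=\Phi_v\otimes\Phi_v$.
\item[(d)] If $\gamma$ does not contain $v$, then the image of $\Delta_\gamma\Phi_v$ in $\bar K(\gamma)\otimes K(\Gamma/\gamma)$ is $\bar\Phi\otimes\Phi_v$.
\end{enumerate}
\end{lemm}

\begin{proof}
(a) A term of $d\Phi_v(\zeta)$ is given by a tree $T$ and an edge $e\notin T$ with an orientation $o$, say from $x$ to $x'$. It is cyclic when the path of $T$ from $x'$ to $v$ passes through $x$. Otherwise $x\neq v$, and $x$ has an outgoing edge $e'$ in $T_v$, with orientation $o'$. Then $T'=T-e'+e$ is a spanning tree, and $(T',e',o')$ is the only other term with the same directed edges.

Let $S=E\setminus(T\cup e)$, and let $z_o$ be the linear form on $H_1(\Gamma)$ given by the coefficient of $o$. The sum of our two terms is the image under $\pr_S$ of the contraction of $\zeta$ with $z_o+z_{o'}$. This image vanishes if the form $z_o+z_{o'}$ vanishes on $H_1(T\cup e)$, because the form is then a linear combination of the coordinates along $S$. The unique cycle of $T\cup e$ passes through $x$ along $e$ and $e'$, which are both directed away from $x$. Hence $z_o+z_{o'}$ does vanish on it, and $d\Phi_v=0$.

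The map $\epsilon_e$ retains the trees that contain $e$, and these correspond to the spanning trees of $\Gamma/e$. The assertion on one-point unions is clear.

(b) If $\Gamma$ has one vertex, then $K(\Gamma)$ is spanned by the element whose edges are all dotted, and $\Phi_v$ is an isomorphism. In general we contract a spanning tree, and we apply (a) and Lemma~\ref{lemm:K}. This proves that $\Phi_v$ is a quasi-isomorphism and that its effect on cohomology does not depend on $v$. The assertions on $\bar\Phi$ follow.

(c) Suppose that some vertex of $\gamma$ has its outgoing edge in $T_v$ outside $\gamma$. The path from this vertex to $v$ then gives a directed cycle in $\Gamma/\gamma$, so that $T$ does not contribute. For the remaining trees, $T\cap\gamma$ is a spanning tree of $\gamma$. These trees correspond to the pairs of spanning trees of $\gamma$ and of $\Gamma/\gamma$. For such a tree, the coordinates outside $T$ are block triangular with respect to $H_1(\gamma)\subset H_1(\Gamma)$. The formula follows.

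(d) If $T\cap\gamma$ is not a spanning tree of $\gamma$, then the number of dotted edges in $\gamma$ exceeds the weight of $\gamma$, and the term vanishes in $\bar K(\gamma)$. We group the other trees according to the spanning tree $T''=T/\gamma$ of $\Gamma/\gamma$. Let $v''\in\gamma$ be the origin of the edge of $T''_v$ that leaves $\gamma$. The sum over $T\cap\gamma$ gives $\Phi_{v''}$ in the first factor, and its image in $\bar K(\gamma)$ is $\bar\Phi$ by (b).
\end{proof}

Let $\fa\subset\fo$ be the subcomplex of functionals that factor through the quotients $\bar K(\gamma)$. The transpose of $\bar\Phi$ gives a chain map $\varpi:\fa\to\fg_n$. If we take for $v$ the root of $\bar\Gamma$, then the maps $\Phi_v$ give a map $\Phi:\Graphs_n^2\to\sO$.

\begin{prop}\label{prop:model}
The map $\Phi$ is a weight preserving weak equivalence of Hopf cooperads, and $\varpi$ is a quasi-isomorphism. For $\alpha\in\fa$ and $x\in\Graphs_n^2(r)$, we have $\alpha\cdot\Phi(x)=\Phi(\varpi(\alpha)\cdot x)$.
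\end{prop}

\begin{proof}
The map $\Phi$ preserves differentials and products by Lemma~\ref{lemm:Phi}(a), and composition coproducts by Lemma~\ref{lemm:Phi}(c). It clearly commutes with the addition of isolated external vertices. Both $\Phi$ and $\varpi$ are quasi-isomorphisms by Lemmas~\ref{lemm:coeff} and~\ref{lemm:Phi}(b). The last formula follows from Lemma~\ref{lemm:Phi}(d) for the terms of type (i), and from Lemma~\ref{lemm:Phi}(c) for the terms of types (ii) and (iii).
\end{proof}

We now fix a weak equivalence $q:\sO\to\sB$ such that $q\Phi$ is homotopic to the canonical map $\phi$.

\section{The vanishing of the Euler class}\label{sec:euler}

The purpose of this section is to prove that the automorphisms of $\sO$ act trivially on the morphism $p$. The main step is the following statement.

\begin{prop}\label{prop:euler}
The inclusion $\fo\subset\fd$ induces the zero map in cohomology.
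\end{prop}

\begin{proof}
Fix a weight $w\geq 2$. We consider functors $F$ from the category of connected graphs of weight $w$, with the maps that collapse a forest as morphisms, to the category of complexes. For such a functor, let $h(F)$ be the cohomology of the complex
\[
\bigoplus_{\gamma\text{ closed}}\bigl(\ori_{n+1}(\gamma)\otimes F(\gamma)\bigr)_{\Aut\gamma}.
\]
The functor $h$ turns short exact sequences into long exact sequences, and it inverts quasi-isomorphisms by Lemma~\ref{lemm:coeff}. By duality, we have to prove that $h(I)\to h(K)$ is zero.

We write $C(-)$ for rational singular chains. The lattice $M=H_1(\gamma;\ZZ)$, the vector space $V=M\otimes\RR$ and the torus $T=V/M$ are functors of $\gamma$.

\emph{Step 1: the map $h(\QQ)\to h(C(T,T\setminus 0))$ given by the origin is zero.} This is Sullivan's argument. The origin gives a natural map $i_0:\QQ\to C(T)$. The average of the $2^w-1$ points of order $2$ gives another natural map $i_1:\QQ\to C(T)$. Multiplication by $2$ on $T$ induces a natural quasi-isomorphism of $C(T)$, and its composites with $i_0$ and $i_1$ are equal. Hence $h(i_0)=h(i_1)$. But $i_1$ factors through $C(T\setminus 0)$.

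\emph{Step 2: the augmentation $h(C(V\setminus 0))\to h(\QQ)$ is surjective.} Let $U$ be the complement of $M\setminus 0$ in $V$. By excision, the natural maps
\[
C(V,V\setminus 0)\leftarrow C(U,U\setminus 0)\to C(T,T\setminus 0)
\]
are quasi-isomorphisms, and they preserve the origin. By Step 1, the map $h(\QQ)\simeq h(C(V))\to h(C(V,V\setminus 0))$ is zero. The claim follows from the long exact sequence.

\emph{Step 3: comparison with the cyclic faces.} The complex $I(\gamma)$ is the cellular chain complex of a cube $Q$, the product of the intervals attached to the edges. The cyclic elements span the cellular chain complex $J(\gamma)$ of a union of faces $\Cyc\subset Q$.

Let $X$ be the space of pairs $(x,z)\in Q\times(V\setminus 0)$ such that, for every edge $e$ in the support of the cycle $z$, the coordinate $x_e$ is the orientation in which $z$ flows through $e$. This space is a functor of $\gamma$, where a contraction forgets a coordinate of $x$. A non-zero flow contains a directed cycle, so that the first projection is a natural map $X\to\Cyc$. The second projection $X\to V\setminus 0$ is a proper surjection of polyhedra whose fibers are faces of $Q$. By the Vietoris--Begle theorem, it is a homology equivalence. Step 2 now shows that the augmentation $h(C(\Cyc))\to h(\QQ)$ is surjective.

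Cellular and singular chains are related by a zigzag of quasi-isomorphisms that is natural for cellular maps. Hence $h(J)\to h(I)\simeq h(\QQ)$ is surjective. Since $K=I/J$, the map $h(I)\to h(K)$ is zero.
\end{proof}

\begin{prop}\label{prop:vanishing}
For $k\geq n$, the map $p^*:\pi_k(\Map(\sO,\sB),q)\to\pi_k(\Map(\sD,\sB),qp)$ is zero.
\end{prop}

\begin{proof}
By Construction~\ref{const:DO} and Proposition~\ref{prop:model}, we have a commutative diagram
\[
\xymatrix{
Z_\bullet(\fg_n)\ar[d]_{q\Phi\exp(-)} & Z_\bullet(\fa)\ar[l]_-{\varpi}\ar[r]\ar[d]_{q\exp(-)} & Z_\bullet(\fd)\ar[d]^{qp\exp(-)}\\
\Map(\Graphs_n^2,\sB) & \Map(\sO,\sB)\ar[l]_-{\Phi^*}\ar[r]^-{p^*} & \Map(\sD,\sB).
}
\]
The maps $\varpi$ and $\Phi^*$ are weak equivalences. The left vertical arrow is bijective on $\pi_k$ by Theorem~\ref{thm:FW} and Lemma~\ref{lemm:degrees}. Hence so is the middle one. The upper right arrow vanishes on $\pi_k$ by Proposition~\ref{prop:euler}, since $\fa\subset\fo$.
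\end{proof}

\section{The recognition of the inclusion of little discs operads}\label{sec:recognition}

We set $\sA=\Graphs_{n+1}^2$ and $f=qp\sigma:\sA\to\sB$. In this section, we prove that $f$ represents $\iota$, up to an automorphism of $\sA$ defined over a finite extension of $\QQ$. We say that a class $u\in\pi_0\Map(\sA,\sB)$ is \emph{homogeneous} if $2^L\circ u=u\circ 2^L$. The \emph{trivial class} is that of the morphism $\sA\to\Com^c\to\sB$ that kills all graphs with an edge.

\subsection{The classification of homogeneous morphisms}
We may replace $\sA$ by the quasi-isomorphic quotient in which internal vertices have valence at least $3$ \cite[\S 5.1]{FW}. By~\cite[\S\S 4.2, 7.4]{FW}, our mapping space is then the Maurer--Cartan space $\MC_\bullet(\fh)$ of a complete $L_\infty$-algebra. Up to a shift, we have
\[
\fh=\prod_r\Hom_{\Sigma_r}(\mathsf{M}(r),\mathsf{N}(r)),
\]
where $\mathsf{M}$ is spanned by the internally connected graphs without isolated external vertex, and $\mathsf{N}$ is the sequence of cogenerators of $\sB$. The element $0$ represents the trivial class. Over a finite extension $\kk$ of $\QQ$, we simply replace $\fh$ by $\fh\otimes\kk$.

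The $L_\infty$-operations are homogeneous for the weight $w$ of $\mathsf{M}$ and for the weight $w'$ of $\mathsf{N}$. In arity $r$, we have $w\geq r-1\geq w'$. Hence $\fh=\prod_{j\geq 0}\fh_j$, where $j=w-w'$, and conjugation by $2^L$ multiplies $\fh_j$ by $2^j$.

The cohomology of $\fh$ is that of the hairy graph complex, and $j$ is the loop order~\cite{FTW}. We only need the following case (see also~\cite{AT}):
\begin{equation}\label{eq:tripod}
\text{$H^*(\fh_0)$ is one-dimensional, and lies in degree $1$ and weight $w=2$.}
\end{equation}
Let us recall the reason. The relation $w=r-1$ forces a graph to be a tree with the external vertices as leaves, and the complex of these trees computes the cyclic Lie representation. The part of weight $r-1$ of $\mathsf{N}(r)$ has one-dimensional cohomology, by the Koszul duality of the Lie operad. Hence $H^*(\fh_0)$ consists of cyclic Lie words in a single graded variable. Only one such word survives, and in odd codimension it is the tripod.

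\begin{prop}\label{prop:homogeneous}
There are classes $u_\mu\in\pi_0\MC_\bullet(\fh\otimes\kk)$, for $\mu\in\kk$, which are compatible with field extensions and have the following properties. The class $u_0$ is trivial, we have $u_\mu\circ\nu^L=u_{\nu^2\mu}$ for $\nu\in\kk^\times$, and every homogeneous class is of the form $u_\mu$.
\end{prop}

\begin{proof}
We omit $\kk$ from the notation. We use that surjections of complete $L_\infty$-algebras induce fibrations of Maurer--Cartan spaces, and that we have natural bijections $\pi_k(\MC_\bullet(\fh),m)\simeq H^{1-k}(\fh^m)$ for $k\geq 1$, where $\fh^m$ is the twisted complex~\cite{Be}.

By~\eqref{eq:tripod}, homotopy transfer and the Goldman--Millson theorem~\cite{DR}, the space $\MC_\bullet(\fh_0)$ is weakly equivalent to the discrete set $\kk$, on which $\nu^L$ acts by $\nu^2$. We define the classes $u_\mu$ through the inclusion $\fh_0\subset\fh$.

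Let $m$ be a Maurer--Cartan element whose class is homogeneous. Its component $m_0\in\fh_0$ is again a Maurer--Cartan element, and it suffices to prove that $m$ and $m_0$ lie in the same component. Let $Y$ be the fiber of $\MC_\bullet(\fh)\to\MC_\bullet(\fh_0)$ over $m_0$. The base is homotopy discrete, so that the class of $m$ in $\pi_0Y$ is fixed under conjugation by $2^L$.

We have $Y=\lim_jY_j$, where $Y_j$ is defined in the same way from $\fh/\fh_{>j}$, and $Y_0$ is a point. The map $Y_j\to Y_{j-1}$ is a principal fibration over its image, and the fiber over $m_0$ has $H^1(\fh_j^{m_0})$ as its set of components. The twisted differential preserves $j$. Therefore the maps $\pi_1(Y_j,m_0)\to\pi_1(Y_{j-1},m_0)$ are surjective, and $H^1(\fh_j^{m_0})$ injects into $\pi_0Y_j$.

Suppose that $m$ and $m_0$ have the same class in $\pi_0Y_{j-1}$. The class of $m$ in $\pi_0Y_j$ is then an element of $H^1(\fh_j^{m_0})$ which is fixed under multiplication by $2^j$. Hence it is zero. By induction, $m$ and $m_0$ have the same class in every $\pi_0Y_j$. The tower of fundamental groups is surjective, so that its $\lim^1$ vanishes, and $m$ and $m_0$ have the same class in $\pi_0Y$.
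\end{proof}

\subsection{The class of the acyclic quotient map}

\begin{prop}\label{prop:nontrivial}
The class of $f$ is homogeneous and non-trivial.
\end{prop}

\begin{proof}
The maps $\sigma$, $p$, $\Phi$ and $\phi$ preserve weights, and $q\Phi$ is homotopic to $\phi$. Hence $f$ is homogeneous.

Let $b:\sB(2)^{n-1}\to\QQ$ be a cocycle that represents the bracket of $H_*(E_n)$. We may assume that the transposition acts on $b$ by $(-1)^n$. Write $\Delta_{ij}:\sB(3)\to\sB(2)\otimes\sB(2)$ for the composition coproduct that collapses the inputs $i$ and $j$. Let $\beta$ be the sum of the cyclic permutations of $(b\otimes b)\Delta_{12}$. By the Jacobi identity, $\beta$ vanishes on cohomology. Hence $\beta=c\circ d$ for a functional $c:\sB(3)^{2n-1}\to\QQ$.

Let $\omega\in\sA(2)$ be the edge, of degree $n$, and let $y\in\sA(3)$ be the tripod, of degree $2n-1$. We normalize the sign of $y$ so that $dy=\sum_{\mathrm{cyc}}\omega_{12}\omega_{23}$.

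\emph{Step 1: if two morphisms $u,u':\sA\to\sB$ that kill $\omega$ are homotopic, then $c(u(y))=c(u'(y))$.} Let $H$ be a homotopy, defined over $R=\Omega^*(\Delta^1)$. We extend $b$, $c$ and $\beta$ linearly over $R$. The element $a=H(\omega)$ is a cocycle of degree $n$ in $\sB(2)\otimes R$. The cohomology vanishes in this degree, so that $a=d\xi$ for some $\xi$. We form the cocycle
\[
\hat y=H(y)-\sum_{\mathrm{cyc}}\xi_{12}a_{23}\in\sB(3)\otimes R.
\]
Then $c(\hat y)$ is a polynomial function on $\Delta^1$ whose differential is $\pm\beta(\hat y)$.

In every term of $\Delta_{ij}(y)$, one tensor factor is $1$ or $\omega$. Since $\sB(1)=\QQ$, the composition coproducts of $\xi_{12}a_{23}$ are $\pm a\otimes\xi$, $\pm\xi\otimes a$ and $\pm\xi a\otimes 1$, up to transpositions. Now $b(1)=0$ for degree reasons, and $b(a)=0$ because the transposition acts on $a$ by $(-1)^{n+1}$. Hence $\beta(\hat y)=0$ and $c(\hat y)$ is constant. The element $a$ vanishes at both endpoints, which proves our claim.

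\emph{Step 2: we have $f(\omega)=0$ and $c(f(y))\neq 0$.} We pull $b$, $c$ and $\beta$ back to $\sO$ along $q$. A directed path between external vertices is a directed cycle in $\bar\Gamma$. Therefore
\[
p\sigma(\omega)=0,\qquad p\sigma(y)=\tfrac18(y_++y_-),
\]
where the three edges of $y_+$ point away from the center and those of $y_-$ point towards it.

Let $t\in\sO(2)$ be the dotted edge. It is the image under $\Phi$ of the edge of $\Graphs_n^2(2)$, so that $b(t)\neq 0$. Let $t_+\in\sO(2)$ be the path with one internal vertex and two edges directed away from this vertex. If we make one of these edges dotted, then we get an element with differential $\pm t_+\pm t$. Thus $t_+$ is a cocycle cohomologous to $\pm t$.

Let $x$ be obtained from $y_+$ by making the third edge dotted. The contraction of a directed edge of $x$ leaves a directed edge between external vertices, which is zero in $\sO$. Hence $dx=\pm y_+$. For the same reason, the only term of the composition coproducts of $x$ without a factor $1$ is $\pm t\otimes t_+$. We obtain
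\[
c(y_+)=\pm\beta(x)=\pm b(t)b(t_+)\neq 0.
\]
The reversal of all orientations defines an automorphism $\rho$ of the Hopf cooperad $\sO$, with $\rho(y_+)=y_-$ and $\rho(t)=-t$. It follows that $b(\rho t)=-b(t)$ and $b(\rho t_+)=-b(t_+)$. Hence $\beta(\rho x)=\beta(x)$ and $c(y_-)=c(y_+)$. We conclude that $c(f(y))=c(y_+)/4\neq 0$.

The trivial morphism kills both $\omega$ and $y$. By Step 1, it is not homotopic to $f$.
\end{proof}

We still write $\iota$ for the class in $\pi_0\Map(\sA,\sB)$ that represents the inclusion of operads, with respect to the models used in Theorem~\ref{thm:FW}.

\begin{prop}\label{prop:recognition}
There are a finite extension $\kk$ of $\QQ$ and a homotopy automorphism $\theta$ of $\sA\otimes\kk$ such that $\iota=f\circ\theta$ over $\kk$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:FW} and Lemma~\ref{lemm:degrees}, the group $\pi_0\Aut(E_{n+1}^{\QQ})$ is either $\QQ^\times$ or the affine group $\QQ^\times\ltimes\QQ$. In both groups, every element with $\chi=2$ is conjugate to $2^L$. By (S2), this applies to $s(2^L)$. By (S1), there is consequently a homotopy automorphism $\theta_0$ of $\sA$ such that $\iota\circ\theta_0$ is homogeneous.

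The trivial morphism is formal, so that $\iota\circ\theta_0$ is non-trivial by Theorem~\ref{thm:cerf}(b). Propositions~\ref{prop:homogeneous} and~\ref{prop:nontrivial} now give $\iota\circ\theta_0=u_\mu$ and $f=u_{\mu'}$, with $\mu,\mu'\in\QQ^\times$. We take $\nu=\sqrt{\mu/\mu'}$, $\kk=\QQ(\nu)$ and $\theta=\nu^L\circ\theta_0^{-1}$.
\end{proof}

\section{The stabilization map and the proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first treat the homotopy groups.

\begin{prop}\label{prop:groups}
The map $s_*:\pi_k\SAut(E_n^{\QQ})\to\pi_k\SAut(E_{n+1}^{\QQ})$ is zero for all $k\geq 0$.
\end{prop}

\begin{proof}
Suppose that $k\leq n-1$. By Lemma~\ref{lemm:degrees}, the source vanishes unless $k\equiv-n-1\pmod 4$, and the target vanishes unless $k\equiv-n-2\pmod 4$. Hence one of them is zero.

Suppose that $k\geq n$, and let $\eta\in\pi_k\Aut(E_n^{\QQ})$. We regard $\eta$ as a homotopy class of derived automorphisms of $\sB$. For a morphism $u:\sA\to\sB$, composition gives a class $\eta\circ u\in\pi_k(\Map(\sA,\sB),u)$. Since $q$ is a weak equivalence, Proposition~\ref{prop:vanishing} shows that $\eta\circ f=0$.

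The extension of scalars to the field $\kk$ of Proposition~\ref{prop:recognition} preserves weak equivalences and compositions. Over $\kk$, we therefore have $\eta\circ\iota=(\eta\circ f)\circ\theta=0$. On the homotopy group at hand, the extension of scalars is the map
\[
H^{1-k}(\fh^m)\to H^{1-k}(\fh^m)\otimes\kk,
\]
where $m$ is a Maurer--Cartan element that represents $\iota$. This map is injective, so that $\eta\circ\iota=0$ over $\QQ$.

In terms of operads, this says that $\psi\mapsto\iota\circ\psi$ vanishes on $\pi_k\Aut(E_n^{\QQ})$. By (S1), so does $\psi\mapsto s(\psi)\circ\iota$. Theorem~\ref{thm:cerf}(a) then gives $s_*=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ and $G'$ be the identity components of $\SAut(E_n^{\QQ})$ and $\SAut(E_{n+1}^{\QQ})$. By the Milnor--Moore theorem~\cite{MM}, the algebra $H_*(G;\QQ)$ is generated by spherical classes. The map $s$ is multiplicative and vanishes on homotopy groups by Proposition~\ref{prop:groups}. Hence $s:G\to G'$ vanishes on reduced rational homology.

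By Theorem~\ref{thm:FW}, the space $G'$ is weakly equivalent to a connected simplicial $\QQ$-vector space, and therefore to a product of rational Eilenberg--MacLane spaces. A map to such a product is null-homotopic as soon as it vanishes on reduced rational homology. Thus $s$ is null-homotopic on $G$.

The other components of $\SAut(E_n^{\QQ})$ are translates of $G$, and $s$ maps all of them to $G'$ by the case $k=0$ of Proposition~\ref{prop:groups}. Hence $s$ is null-homotopic on each of them.
\end{proof}

\begin{rem}
The constructions of Sections~\ref{sec:directed} and~\ref{sec:trees} are compatible with the contraction of subgraphs, but the argument of Proposition~\ref{prop:euler} is not. It uses the torus $H_1(\Gamma;\RR/\ZZ)$, which is an extension of the torus of $\Gamma/\gamma$ by the torus of $\gamma$ without a natural splitting. For this reason the proof does not produce a null-homotopy of $E_1$-maps. For even $n$, no such null-homotopy exists~\cite{KK2}.
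\end{rem}

\end{document}
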